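# The sharp limit of long-range signatures of quantum chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local unfolding and Gaussian broadening are known, from numerical work, to produce a false saturation of the spectral rigidity $\Delta_3(L)$. We determine how much of this effect no method can avoid. For $N$ levels whose unknown mean spacing has $s$ derivatives, we find a length $L_*$ of order $N^{2s/(2s+1)}$ for Poisson spectra and $N^{s/(s+1)}$ for Dyson's circular ensembles, and we compute its constant. Berry saturation below $L_*$ is detected by an explicit statistic. Above $L_*$ it can be hidden from every statistic. An explicit unfolding recovers $\Delta_3(L)$ for all $L\ll L_*$, and no method has a larger range.

---

Regular and chaotic quantum systems are usually told apart by comparing their level fluctuations with Poisson and random-matrix predictions [1,2]. At long range the standard measure is the $\Delta_3$ statistic [3], which Berry showed to saturate at a length fixed by the shortest periodic orbit [4]. The comparison requires unfolding, that is, removal of the mean level density. Gómez, Molina, Relaño and Retamosa [5] found numerically that two popular unfolding methods make $\Delta_3$ saturate by themselves. They traced this to the loss of low frequencies, warned that it imitates Berry's effect, and concluded that level statistics are unreliable when the mean density is unknown.

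Later studies found related artefacts in other procedures [6–8] and proposed data-adaptive ones [9,10]. Spacing ratios [11] avoid unfolding, but they probe short distances. Recent inference methods for long-range rigidity assume a constant density [12]. To our knowledge, the range accessible to the best possible method has not been determined.

In this Letter we determine it. Theorem 1 gives the exact threshold for distinguishing true from spurious saturation, over all statistics. Theorem 2 gives an unfolding with the largest possible range. We also derive the Gaussian-broadening plateau seen in Ref. [5]. The exponents reflect the balance of bias and noise familiar from nonparametric estimation [13,14]. Our impossibility proof borrows Pinsker's idea of a Gaussian prior inside a Sobolev ball [15] and the change-of-variables method for log-gases [16].

For Dyson index $\beta$, with $\beta=0$ meaning Poisson statistics, the threshold is

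$$
L_*=2\pi\left[\frac{N^{2s}}{\pi(2s+1)R^2}\right]^{\frac1{2s+1}}\ (\beta=0),\qquad
L_*=2\pi\left[\frac{N^{2s}}{2\pi^2\beta(s+1)R^2}\right]^{\frac1{2s+2}}\ (\beta>0), \tag{1}
$$

where $R$ bounds the $s$th derivative of the mean spacing. As an illustration, take $N=10^4$, $s=2$ and $R=10$, which allows a sinusoidal variation of the mean spacing by $\pm35\%$. Taken at face value, this asymptotic formula gives $L_*\approx2300$ for $\beta=0$ and $L_*\approx690$ for $\beta=1$. The artefacts in Ref. [5] begin by $L\approx40$ for sequences of this size.

We now define the problem. To avoid edges we follow Dyson and close the spectrum into a circle of unit length. Write $e(x)=e^{2\pi ix}$, $u_n=\int u(x)e(-nx)dx$, and $\|u\|$ for the $L^2$ norm. The projection $\Pi_m$ keeps the frequencies $1\le|n|\le m$.

Let $x_1,\dots,x_N$ be the exactly unfolded levels. The fluctuating part of their staircase is the function $f$ of zero mean with $f'=\sum_j\delta(x-x_j)-N$. Thus $2\pi inf_n=p_n:=\sum_je(-nx_j)$ for $n\neq0$.

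One observes only $E_j=\Psi(x_j)$, where $\Psi(x)=x+\psi(x)$ and $\psi$ is periodic and unknown. The local mean spacing is $D/N$, with $D=\Psi'$. Fix an integer $s\ge2$, $R>0$ and $0<d<1$. We call $\Psi$ *admissible* if

$$
\|D^{(s)}\|\le R,\qquad D\ge d. \tag{2}
$$

Define $F$ from the $E_j$ as $f$ was defined from the $x_j$. Equating the two staircases gives

$$
F\circ\Psi=f-N\psi+\text{const}. \tag{3}
$$

For $\ell=L/N\le1$, the true rigidity of the spectrum is $\Delta_3(L)=\Delta_L[f]$, where

$$
\Delta_L[u]=\int_0^1dy\,\min_{A,B}\frac1\ell\int_y^{y+\ell}(u-Ax-B)^2dx=\sum_nG(\pi n\ell)\,|u_n|^2. \tag{4}
$$

Here $G=1-j_0^2-3j_1^2$, in terms of spherical Bessel functions, is Berry's weight [4]. It is positive for $y\ne0$, satisfies $G(y)\le\min(1,y^4)$, and has $1-G(y)=O(y^{-2})$.

The reference ensemble $P_\beta$ has density $P(x)\propto\prod_{i<j}|\sin\pi(x_i-x_j)|^\beta$. Any fixed $\beta\ge0$ is allowed, and $\beta=1,2,4$ give Dyson's three classes. Put

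$$
(\chi,v_n)=\begin{cases}(1,\ N),&\beta=0,\\(0,\ 2|n|/\beta),&\beta>0,\end{cases}\qquad
c_n=\frac{v_n}{(2\pi n)^2},\qquad h_m=\Big(\frac Nm\Big)^{\chi/2}.
$$

For $|n|\ll N$, $c_n$ is asymptotically the variance of $f_n$. The weight of one octave of frequencies is therefore $mc_m\asymp h_m^2$, and $\Delta_3$ grows by an amount of order $L^\chi$ when $L$ is doubled. With $M_*=N/L_*$, Eq. (1) is equivalent to

$$
B_m:=\sum_{1\le|n|\le m}\frac{(2\pi n)^{2s}v_n}{N^2}=(1+o(1))\Big(\frac m{M_*}\Big)^{2s+2-\chi}R^2\qquad(m\to\infty). \tag{5}
$$

So $M_*$ is the number of fluctuation modes that fit within the bound (2). Note that $M_*^{s+1}h_{M_*}\asymp N$. Also, $M_*=O(N^{1/5})$ for $\beta=0$ and $M_*=O(N^{1/3})$ for $\beta>0$.

Limits below are for $N\to\infty$, and $\Lambda=\ln N$. Constants are uniform over admissible $\Psi$. The symbols $O_P$ and $o_P$ denote bounds in probability, and $\langle\cdot\rangle$ is an ensemble average.

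In Berry's theory, saturation is the absence of the slowest modes of $f$. Accordingly, we call a spectrum *saturated at length $N/M$* if

$$
\|\Pi_Mf\|\le h_M/\Lambda,\qquad\|f\|_\infty\le\Lambda^3N^{\chi/2}. \tag{6}
$$

The first condition says that these modes together carry a vanishing fraction of the weight of one octave. The second is a mild bound that $P_\beta$ itself obeys with probability tending to one.

**Theorem 1.** *Fix $0<\delta<1$.*

*(a) Let $1\le M\le(1-\delta)M_*$. There are a rotation-invariant ensemble $Q$ of spectra saturated at length $N/M$, and a distribution $\Gamma$ of admissible maps, with the following property. If $x\sim Q$ and $\Psi\sim\Gamma$ are independent, the law of $(E_1,\dots,E_N)$ is at total variation distance $o(1)$ from $P_\beta$. The true rigidity of these spectra is, uniformly in $L$,*

$$
\Delta_3(L)=\sum_{|n|>M}G(\pi n\ell)|F_n|^2+o(h_M^2). \tag{7}
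$$

*(b) Order the levels cyclically, with $E_{N+1}=E_1+1$. Put $m=\lfloor(1+\delta/2)M_*\rfloor$ and*

$$
T=\sum_{1\le|n|\le m}(2\pi n)^{2s}\Big|\sum_{j=1}^N(E_{j+1}-E_j)\,e(-nj/N)\Big|^2. \tag{8}
$$

*For large $N$ and every admissible $\Psi$, every spectrum satisfying (6) with $M\ge(1+\delta)M_*$ has $T<(1+\delta)R^2$. If instead $x\sim P_\beta$, then $T>(1+\delta)R^2$ with probability tending to one, uniformly over admissible $\Psi$.*

Equation (7) is Berry's saturating curve. By part (a), any procedure that reproduces it for the spectra of $Q$ also returns it for Poisson or random-matrix spectra, where it is spurious.

The second theorem concerns all ensembles for which

$$
\langle\|\Pi_mf'\|^2\rangle\le C_0m^2h_m^2\qquad\text{for all }m\ge1. \tag{9}
$$

This says that the form factor, averaged up to time $\tau$, is $O(1)$ if $\chi=1$ and $O(\tau)$ if $\chi=0$. The first case includes spectra intermediate between regular and chaotic.

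**Theorem 2.** *(a) Assume (9), and let $M_*/2\le M\le N^{2/5}$. Unfold the observed levels by the truncated Fourier series $U(E)=E+\Pi_MF(E)/N$, and call the resulting rigidity $\widehat\Delta_3$. For admissible $\Psi$ and $1\le L\le N/M$,*

$$
\widehat\Delta_3(L)-\Delta_3(L)=L^\chi\,O_P\big[(LM/N)^{2-\chi/2}+\Lambda N^{-1/10}\big]. \tag{10}
$$

*In particular, $M=\lceil M_*\rceil$ gives an error $o_P(L^\chi)$ whenever $L=o(L_*)$.*

*(b) Let $C_0$ be large enough and $c>0$. There is $c'>0$ such that, if $cL_*\le L=o(N)$, every estimator of $\Delta_3(L)$ errs by at least $c'L^\chi$ with probability at least $1/2-o(1)$, for some admissible $\Psi$ and some ensemble obeying (9).*

The choice $M=\lfloor\min(N^{2/5},N/(L\Lambda))\rfloor$ needs no knowledge of $s$, $R$ or $\beta$. By (10), its error is $o_P(L^\chi)$ for $L\le L_*/\Lambda$.

The proofs use three properties of $P_\beta$. Let $Z_n=p_n/\sqrt{v_n}$.

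**(P1)** The $Z_n$ are uncorrelated. For indices $1\le|n|\le m\le N/4$, their joint second and fourth moments differ by $O(m/N)$ from those of independent standard complex Gaussians with $Z_{-n}=\bar Z_n$. For $\beta>0$ this follows from Theorem 1 and Corollary 2 of Jiang and Matsumoto [17]. For $\beta=0$ it follows by expanding sums of independent terms.

**(P2)** For $\beta>0$, the number of levels in an arc $I$ has variance at most $C\ln(2+N|I|)$ [18].

**(P3)** $\sup_{x,y}|f(x+y)-f(x)|/(1+N|y|)^{\chi/2}=O_P(\Lambda)$. For $\beta>0$ this follows from the bound on the maximal counting error in Ref. [19]. For $\beta=0$, apply Bernstein's tail bound to the binomial counts in the $N^2$ arcs with endpoints in $\mathbb Z/N$, and enclose any other arc between two of these.

The ensemble $P_\beta$ obeys (9). This is immediate for $\beta=0$. For $\beta>0$, use (P1) when $m\le N/4$. When $m>N/4$, use (P2) together with $\|\Pi_mf'\|\le\pi m\|f(\cdot+\frac1{2m})-f\|$.

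Define $\|u\|_{(m)}^2=\sum_{n\ne0}\min(n^2,m^4/n^2)|u_n|^2$. Condition (9) bounds each octave, and summing over octaves bounds this norm:

$$
\Big\langle\sum_{m\le|n|<2m}|f_n|^2\Big\rangle\le Ch_m^2,\qquad\langle\|f\|_{(m)}^2\rangle\le Cm^2h_m^2. \tag{11}
$$

We also use Bernstein's inequality $\|u'\|_p\le2\pi M\|u\|_p$, valid for trigonometric polynomials of degree $M$ and $1\le p\le\infty$. The next lemma controls changes of the energy variable.

**Lemma 1.** *Let $V$ be an increasing diffeomorphism of the circle.*

*(i) If $\|V'-1\|_\infty\le\eta\le1/2$, then*
$$|\Delta_L[u\circ V^{-1}]-\Delta_L[u]|\le C\eta\sup_{|y|\le2\ell}\|u(\cdot+y)-u\|^2.$$

*(ii) $\|\Pi_m(u\circ V)'\|\le C\|u\|_{(m)}$, where $C$ depends only on bounds for $V'$, $1/V'$ and $V''$.*

*Proof.* Carrying out the least-squares fit in (4) gives Pandey's relation [20],

$$
\Delta_L[u]=\frac1{2\ell}\int_0^1dx\int_{\mathbb R}dy\,[u(x)-u(y)]^2K\Big(\frac{x-y}\ell\Big).
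$$

Here $K(t)=2-4|t|+2|t|^3$ for $|t|\le1$, and $K=0$ otherwise. For $u\circ V^{-1}$, a change of variables replaces the kernel by $V'(x)V'(y)K([V(x)-V(y)]/\ell)$. Both kernels vanish for $|x-y|>2\ell$. They differ by at most $C\eta$, because $K$ is Lipschitz. This proves (i).

For (ii), write $u=\text{const}+\Pi_mu+\tilde u'$, where $\tilde u$ has only frequencies above $m$. The term $\Pi_mu$ contributes at most $C\|\Pi_mu'\|$. The identity

$$\tilde u'\circ V=\big[(\tilde u\circ V)/V'\big]'-(\tilde u\circ V)(1/V')'$$

shows that the last term contributes at most $Cm^2\|\tilde u\|$. ∎

As a first application, consider Gaussian broadening of a $P_\beta$ spectrum with $D=1$. Let the width be $\sigma$ mean spacings, with $\Lambda^7\le\sigma=o(N)$, and let $g$ be the periodized Gaussian. The unfolding map is $V=x+(g*f)/N$. By (3), the new fluctuation is $(f-g*f)\circ V^{-1}$, up to a constant.

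Property (P3) gives $\|V'-1\|_\infty=O_P(\Lambda\sigma^{\chi/2-1})$ and $\|f-g*f\|_\infty=O_P(\Lambda\sigma^{\chi/2})$. By Lemma 1(i), the measured rigidity is

$$
\sum_nG(\pi n\ell)\big(1-e^{-2\pi^2n^2\sigma^2/N^2}\big)^2|f_n|^2+o_P(\sigma^\chi). \tag{12}
$$

For $\beta=0$ and $L\gg\sigma$, the mean of this sum is asymptotic to

$$\int\frac{dk}{2\pi k^2}\big(1-e^{-\sigma^2k^2/2}\big)^2=\frac{\sqrt2-1}{\sqrt\pi}\,\sigma .$$

For $\beta>0$ and $L\ge\sigma$, (P1) and (11) give the mean $(\beta\pi^2)^{-1}\ln\sigma+O(1)$. This is the spurious plateau of Ref. [5].

The general obstruction has the same origin. We unfold a $P_\beta$ spectrum with a slightly randomized version of its own low frequencies. The fitted density and the unfolded levels turn out to be asymptotically independent. The artefact is then statistically the same as a true saturation on an unrelated smooth background.

Fix $M\le(1-\delta)M_*$ and write $\Pi=\Pi_M$, $h=h_M$, $a=N\psi$ and $\Phi=\Psi^{-1}$. Let $\mathcal A$ be the set of real trigonometric polynomials $a=\Pi a$ with

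$$
\|a\|_\infty\le\Lambda^3N^{\chi/2},\qquad\|a'\|_\infty\le\Lambda^3Mh,\qquad\|a^{(s+1)}\|\le NR. \tag{13}
$$

Let $\mathcal X$ be the set of spectra with $\|f\|_\infty\le\Lambda^3h$ and $\|\Pi f\|\le h/\Lambda$. These spectra satisfy (6).

We write $X\prec Y$ for $|X|\le\Lambda^CY$. The small parameter is

$$\kappa=M^2N^{\chi/2-1}=O(N^{-1/10}).$$

For $a\in\mathcal A$ we have $\|\psi'\|_\infty\prec\kappa/M$, so $\Psi$ is admissible for large $N$. Moreover,

$$
\|a\circ\Psi-a\|_\infty=\|a\circ\Phi-a\|_\infty\le\|a'\|_\infty\|\psi\|_\infty\prec\kappa h/M. \tag{14}
$$

Finally, put $W(u)=\sum_{n=1}^M|u_n|^2/c_n$.

**Lemma 2.** *Uniformly for $a\in\mathcal A$ and $\|f\|_\infty\le\Lambda^3h$, the remainder $r=\Pi(F-f+a)$ satisfies $\|r\|\prec\kappa h/M$, and*

$$
\ln\frac{P(\Psi x)\prod_j\Psi'(x_j)}{P(x)}=W(f)-W(F)+o(1). \tag{15}
$$

*Proof.* By (3), $r=\Pi(f\circ\Phi-f)-\Pi(a\circ\Phi-a)$, and (14) bounds the second term. For $u=\Pi u$ with $\|u\|=1$,

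$$
\Big|\int(f\circ\Phi-f)u\Big|=\Big|\int f\,(\Psi'\,u\circ\Psi-u)\Big|\le C\|f\|_\infty\big(\|\psi'\|_\infty+\|\psi\|_\infty\|u'\|\big)\prec\kappa h/M.
$$

This proves the bound on $r$.

Since $W(u)\le CM\|u\|^2/h^2$, we have $W(f)\prec M$ and $W(r)\prec\kappa^2/M$. We also have $W(a)\prec M$. For $\beta>0$ this follows from the same inequality, and for $\beta=0$ from $W(a)=\|a'\|^2/(2N)$. By Cauchy–Schwarz, $W(F)-W(f-a)\prec\kappa$. It therefore suffices to show that the left side of (15) equals

$$
W(f)-W(f-a)=2\,\mathrm{Re}\sum_{n=1}^M\frac{a_n\bar f_n}{c_n}-W(a) \tag{16}
$$

up to an error $\prec\kappa$.

Using $\sum_j\delta(x-x_j)=N+f'$, the Jacobian gives

$$
\sum_j\ln\Psi'(x_j)=\frac1N\int a'f'-\frac{\|a'\|^2}{2N}+O\big(N\|\psi'\|_\infty^3+\|f\|_\infty\|\psi'\psi''\|_\infty\big). \tag{17}
$$

The error is $\prec M^3h^3/N^2\le\kappa$. For $\beta=0$ the two main terms are exactly (16), and the proof is complete.

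For $\beta>0$ we have $h=1$ and $\kappa=M^2/N$, so all of (17) is $\prec\kappa$. Define

$$\lambda(x,y)=\ln\frac{\sin\pi(\Psi(x)-\Psi(y))}{\sin\pi(x-y)},\qquad\lambda(x,x)=\ln\Psi'(x).$$

Up to an error $\prec\kappa$, the left side of (15) is $\frac\beta2\sum_{i,j}\lambda(x_i,x_j)$, with the diagonal included. Taylor's formula gives

$$
\lambda=\pi[\psi(x)-\psi(y)]\cot\pi(x-y)-\tfrac12q\,\big[1+O(\|\psi'\|_\infty)\big],\qquad q=\frac{\pi^2[\psi(x)-\psi(y)]^2}{\sin^2\pi(x-y)}.
$$

For the linear term, a geometric sum shows that for $n\ge1$

$$
\sum_{i,j}\pi[e(nx_i)-e(nx_j)]\cot\pi(x_i-x_j)=2\pi i\Big(N\bar p_n+\sum_{k=1}^{n-1}\bar p_k\bar p_{n-k}\Big).
$$

Since $1/c_n=2\pi^2\beta n$, the terms $N\bar p_n$ produce exactly the first term of (16). The others are bounded by a constant times

$$
\Big|\int\psi(x)\Big[\sum_{k=1}^M\bar p_k\,e(-kx)\Big]^2dx\Big|\le\|\psi\|_\infty\sum_{k=1}^M|p_k|^2\prec\kappa.
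$$

The function $q$ is a nonnegative trigonometric polynomial of degree at most $2M$ in each variable. Its integral is $\iint q=4\pi^2\sum_n|n||\psi_n|^2\prec M/N^2$. Integration by parts and Bernstein's inequality in $L^1$ give

$$
\Big|\sum_{i,j}q(x_i,x_j)-N^2\iint q\Big|\le C\big(NM\|f\|_\infty+M^2\|f\|_\infty^2\big)\iint q\prec\kappa.
$$

Now $\frac\beta4N^2\iint q=W(a)$, which yields the second term of (16). The Taylor remainder sums to $\prec(M/N)M=\kappa$. ∎

*Proof of Theorem 1(a).* Put $\theta=c_M/\Lambda^4$ and $t_n=\theta/c_n$. Consider the following auxiliary experiment. Draw $E\sim P_\beta$ and set

$$
a_n=-(1-t_n)F_n+\xi_n,\qquad1\le n\le M,
$$

where the $\xi_n$ are independent centered complex Gaussians of variance $\theta(1-t_n)$. When $a\in\mathcal A$, set $x_j=\Phi(E_j)$. Write $\zeta=\Pi F+a$, so that $\zeta_n=t_nF_n+\xi_n$.

We first show that $(a,x)\in\mathcal A\times\mathcal X$ with probability tending to one. By (P1), $\langle\|\zeta\|^2\rangle\le CM\theta$, so $\|\zeta\|=O_P(h/\Lambda^2)$.

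Let $\omega(u)$ be the largest oscillation of $u$ on an arc of length $1/M$. By (P3), $\omega(F)=O_P(\Lambda h)$. Jackson's approximation theorem and the logarithmic bound on Lebesgue constants give $\|F-\Pi F\|_\infty=O_P(\Lambda^2h)$. For $u=\Pi u$, Taylor's formula with step $1/(2\pi M)$ and Bernstein's inequality give

$$
\|u'\|_\infty\le4\pi M\,\omega(u). \tag{18}
$$

The polynomial with coefficients $t_nF_n$ is $-\Lambda^{-4}(\Pi F)''/(2\pi M)^2$ for $\beta=0$. For $\beta>0$ it is $\Lambda^{-4}$ times the difference between $\Pi F$ and a Fejér mean of $F$. By the preceding bounds, its supremum is $O_P(h)$ in both cases. The Gaussian polynomial $\xi$ has pointwise variance $O(h^2/\Lambda^4)$, and its supremum is controlled by its values at $O(M)$ points. So it too is $O_P(h)$. Hence

$$
\|F+a\|_\infty=\|F-\Pi F+\zeta\|_\infty=O_P(\Lambda^2h).
$$

With (P3) and (18), this gives the first two conditions of (13).

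For the third condition, let $m=\lfloor(1-\delta)M_*\rfloor$. By (P1) and Chebyshev's inequality, $\|\Pi_mF^{(s+1)}\|^2/N^2=B_m+o_P(1)$. Also $\|\zeta^{(s+1)}\|/N=O_P(\Lambda^{-2})$. Since $a=\zeta-\Pi F$ and $\lim B_m<R^2$ by (5), the condition holds with probability tending to one.

Next, (3) gives $f=(F+a)\circ\Psi+(a-a\circ\Psi)+\text{const}$, so $\|f\|_\infty=O_P(\Lambda^2h)$. Lemma 2 then applies and yields $\|\Pi f\|=\|\zeta-r\|=O_P(h/\Lambda^2)$. Thus $x\in\mathcal X$ with probability tending to one.

We now compute the joint density of $(a,x)$ on $\mathcal A\times\mathcal X$. It is $P(\Psi x)\prod_j\Psi'(x_j)$ times the Gaussian density of $a$ given $E$. The exponent of the latter splits by the identity

$$
\frac{|a_n+(1-t_n)F_n|^2}{\theta(1-t_n)}=\frac{|\zeta_n|^2}\theta+\frac{|a_n|^2}{c_n-\theta}-\frac{|F_n|^2}{c_n}.
$$

The last term cancels $W(F)$ in (15). Since $\zeta=\Pi f+r$, we also have $(\|\zeta\|^2-\|\Pi f\|^2)/\theta\prec\kappa$. The joint density is therefore, uniformly on $\mathcal A\times\mathcal X$,

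$$
(1+o(1))\,C_N\,\exp\Big[-\sum_{n=1}^M\frac{|a_n|^2}{c_n-\theta}\Big]\;\times\;P(x)\exp\Big[W(f)-\frac{\|\Pi f\|^2}{2\theta}\Big], \tag{19}
$$

with $C_N$ independent of $a$ and $x$.

Define $\Gamma$ and $Q$ by normalizing these two factors on $\mathcal A$ and $\mathcal X$ respectively. The ensemble $Q$ is rotation invariant. The set $\mathcal A\times\mathcal X$ carries probability $1-o(1)$, so $\Gamma\times Q$ is within $o(1)$ of the auxiliary law in total variation. The same then holds for the two laws of $E=\Psi(x)$. In the auxiliary experiment that law is exactly $P_\beta$.

It remains to prove (7). On $\mathcal A\times\mathcal X$ we have $F+a=f\circ\Phi+(a-a\circ\Phi)+\text{const}$. Lemma 1(i) and (14) give $\Delta_L[f]=\Delta_L[F+a]+o(h^2)$. By (4), $\Delta_L[F+a]=\Delta_L[F-\Pi F]+\Delta_L[\zeta]$. The last term is at most $\|\zeta\|^2\le4h^2/\Lambda^2$. ∎

On the other side of the threshold, the missing modes are too many for an admissible density to supply.

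*Proof of Theorem 1(b).* Let $H=\Lambda^3N^{\chi/2}$. We may assume $\|f\|_\infty\le H$, by (6) in the saturated case and by (P3) for $P_\beta$. Between $x_j$ and $x_{j+1}$ we have $j=Nx+f(x)+\text{const}$. Up to a phase, the inner sum in (8) is therefore

$$
\int D(x)\,e(-nx)\,e(-nf(x)/N)\,dx=\sum_{k\ge0}\frac{(-2\pi in/N)^k}{k!}(Df^k)_n.
$$

By Parseval's identity, the terms with $k\ge2$ change $\sqrt T$ by at most

$$Cm^s(mH/N)^2\asymp\frac{mH^2}{Nh_m}=o(1).$$

In the term $k=1$, replace $D$ by $\tilde D=1+\Pi_JD$, with $J=\lfloor\sqrt m\rfloor$. This changes $\sqrt T$ by at most $Cm^{s+1}J^{-s}H/N\asymp\Lambda^3m^{(\chi-s)/2}=o(1)$. Thus

$$
\sqrt T=\|\Pi_mD^{(s)}-Y\|+o(1),\qquad Y=\Pi_m(\tilde Df)^{(s+1)}/N. \tag{20}
$$

In the saturated case $m+J\le M$, so $Y$ involves only $\Pi_Mf$. Then $\|Y\|\le Cm^{s+1}h_M/(N\Lambda)=o(1)$, and $\sqrt T\le R+o(1)$.

For $P_\beta$, write $Y_n=\sum_{1\le|k|\le2m}b_{nk}Z_k$, where

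$$|b_{nk}|=(2\pi|n|)^{s+1}|\tilde D_{n-k}|\sqrt{c_k}/N.$$

Since $\sqrt{c_k}\le(1+|n-k|)\sqrt{c_n}$, we have $|b_{nk}|\le Cm^{-1/2}(1+|n-k|)|D_{n-k}|$. The sum $\sum_j(1+|j|)|D_j|$ is bounded because $s\ge2$. So the absolute row and column sums of $b$ are $O(m^{-1/2})$, and those of $b^\dagger b$ are $O(1/m)$.

By (P1), the cross term $\int D^{(s)}Y$ then has mean square $O(1/m)$. The variance of $\|Y\|^2$ would be $O(1/m)$ for Gaussian $Z_k$. The entries of $b^\dagger b$ have bounded absolute sum, so (P1) changes this variance by only $O(m/N)$. Finally, $D_0=1$ gives

$$\langle\|Y\|^2\rangle\ge(1-o(1))\sum_n|b_{nn}|^2=(1-o(1))B_m.$$

Hence $T\ge B_m-o_P(1)$. By (5), $B_m\to(1+\delta/2)^{2s+2-\chi}R^2$, which exceeds $(1+\delta)R^2$. ∎

We turn from detecting saturation to measuring $\Delta_3$ itself.

*Proof of Theorem 2(a).* Write $\Phi=\Psi^{-1}$ as $\Phi(E)=E+\varphi(E)$. By (2), the derivatives of $D$ of order below $s$ are bounded. Repeated differentiation of $\Phi'=1/(D\circ\Phi)$ then gives $\|\varphi^{(s+1)}\|\le C$.

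The unfolded levels are $V(x_j)$, where $V=U\circ\Psi=x+w/N$. By (3),

$$
w\circ\Phi=\Pi_M(f\circ\Phi)-N(1-\Pi_M)\varphi.
$$

Apply Lemma 1(ii) and (11) to the first term. For the second, use $NM^{-s-1}\le Ch_M$, which holds for $M\ge M_*/2$. The chain rule gives

$$
\|w'\|=O_P(Mh_M),\qquad\|w''\|=O_P(M^2h_M).
$$

Since $\|w'\|_\infty^2\le2\|w'\|\,\|w''\|$, we obtain $\|V'-1\|_\infty=O_P(N^{-1/10})$. In particular, $U$ is increasing with probability tending to one. On that event, (3) applied to $V$ gives $\widehat\Delta_3(L)=\Delta_L[(f-w)\circ V^{-1}]$.

For $|y|\le2\ell$, the squared norm of the increment of $f-w$ is at most

$$C\sum_n\min(1,n^2\ell^2)|f_n|^2+C\ell^2\|w'\|^2=O_P(\Lambda L^\chi).$$

Here we used (11) for $|n|\le N^2$ and $|f_n|\le N/|n|$ beyond. By Lemma 1(i), removing $V^{-1}$ costs $O_P(\Lambda N^{-1/10}L^\chi)$.

By (4) and Cauchy–Schwarz,

$$
|\Delta_L[f-w]-\Delta_L[f]|\le C\ell^4\|w''\|^2+C\|w''\|\Big[\sum_{n\ne0}\frac{G(\pi n\ell)^2}{n^4}|f_n|^2\Big]^{1/2}.
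$$

Summing over octaves with (11), the bracket has mean $O(\ell^4L^\chi)$. Since $h_M^2=L^\chi(M\ell)^{-\chi}$ and $M\ell\le1$, the right side is $O_P[(M\ell)^{2-\chi/2}L^\chi]$. ∎

*Proof of Theorem 2(b).* Take $Q$ and $\Gamma$ from Theorem 1(a), with $M=\lfloor M_*/2\rfloor$. We first check that $Q$ obeys (9). By (3) and Lemma 1(ii), $\|\Pi_mf'\|\le C\|F\|_{(m)}+\|\Pi_ma'\|$. In the auxiliary experiment, $F$ obeys (11) and $\langle|a_n|^2\rangle\le2c_n$. The right side therefore has mean square $O(m^2h_m^2)$. By (19), this bound transfers to $\Gamma\times Q$.

Let $m=\min(M,\lfloor N/L\rfloor)$, which tends to infinity. For $m/2<n\le m$, the weight $G(\pi n\ell)$ is bounded below by a positive constant depending on $c$. By (P1), $\sum_{m/2<n\le m}|Z_n|^2=(1+o_P(1))m/2$. Since $h_m^2\ge L^\chi$, there is $c'>0$ such that

$$
\Delta_L[\Pi_MF]\ge3c'L^\chi \tag{21}
$$

with probability tending to one when $E\sim P_\beta$.

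Consider the event that the estimator lies within $c'L^\chi$ of $\Delta_L[F]$. It depends only on the observed levels. If its probability under $P_\beta$ is at most $1/2$, the claim holds for $P_\beta$ with $D=1$.

Otherwise, by Theorem 1(a), this event and (21) hold together with probability at least $1/2-o(1)$ under $\Gamma\times Q$. There the true rigidity is $\Delta_L[F]-\Delta_L[\Pi_MF]+o(L^\chi)$, by (7), so the error exceeds $c'L^\chi$. The probability bound holds on average over $\Gamma$, and hence for some admissible $\Psi$. ∎

In summary, the false saturation reported in Ref. [5] has an avoidable part and an unavoidable part, separated by the length (1). For $L\ll L_*$, smoothness alone suffices to recover $\Delta_3$, and no formula for the mean density is needed. True saturation can be identified at any length up to $(1-\epsilon)L_*$, for fixed $\epsilon>0$. Beyond $(1+\epsilon)L_*$, a saturated spectrum can imitate a Poisson or random-matrix spectrum in every statistic, so no refinement of the unfolding can separate them.

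These results are asymptotic and are proved for periodic spectra. Spectral edges are not treated, the constant in (1) refers to the class (2), and $Q$ is a statistical model of Berry's cutoff that we have not derived from a Hamiltonian. As a heuristic guide, a system with $\nu$ degrees of freedom saturates near its $N$th level at a length of order $N^{1-1/\nu}$ [4]. Equation (1) then suggests that its saturation is visible without the Weyl law when $\nu<2s+1$ for regular motion, and when $\nu<s+1$ for chaotic motion.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **356**, 375 (1977).

[2] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] F. J. Dyson and M. L. Mehta, J. Math. Phys. **4**, 701 (1963).

[4] M. V. Berry, Proc. R. Soc. Lond. A **400**, 229 (1985).

[5] J. M. G. Gómez, R. A. Molina, A. Relaño and J. Retamosa, Phys. Rev. E **66**, 036209 (2002).

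[6] A. A. Abul-Magd and A. Y. Abul-Magd, arXiv:1311.2419.

[7] S. M. Abuelenin, arXiv:1803.00392.

[8] Á. L. Corps and A. Relaño, arXiv:1908.09285; arXiv:2010.06489.

[9] I. O. Morales, E. Landa, P. Stránský and A. Frank, Phys. Rev. E **84**, 016203 (2011).

[10] R. Fossion, G. Torres Vargas and J. C. López Vieyra, arXiv:1311.5553.

[11] V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).

[12] G. Mastrilli, B. Błaszczyszyn and F. Lavancier, arXiv:2407.16797; M. Björklund, arXiv:2609.27961.

[13] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009). This book also covers Fourier projection estimators and two-hypothesis lower bounds, both used in Theorem 2.

[14] P. Hall and J. D. Hart, Stochastic Process. Appl. **36**, 339 (1990); J. Beran and Y. Shumeyko, arXiv:1203.0392.

[15] M. S. Pinsker, Probl. Inf. Transm. **16**, 120 (1980).

[16] K. Johansson, Bull. Sci. Math. **112**, 257 (1988); M. Shcherbina, J. Math. Phys. **55**, 043504 (2014); F. Bekerman, A. Figalli and A. Guionnet, Commun. Math. Phys. **338**, 589 (2015).

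[17] T. Jiang and S. Matsumoto, Ann. Probab. **43**, 3279 (2015), arXiv:1102.4123.

[18] J. Najnudel and B. Virág, *Uniform point variance bounds in classical beta ensembles*, arXiv:1904.00858, Theorem 1.

[19] R. Chhaibi, T. Madaule and J. Najnudel, Duke Math. J. **167**, 2243 (2018), arXiv:1607.00243, Corollary 1.3.

[20] A. Pandey, Ann. Phys. (N.Y.) **119**, 170 (1979).
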